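\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
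\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}

\title{Modularity of the Consani--Scholten motive in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Consani--Scholten quintic is the case $n=5$ of a series of nodal threefolds of degree $n$ defined by Chebyshev polynomials. For $n$ prime to $6$ we find in their third cohomology a two-dimensional Galois representation over $\Q(\zeta_n)^+$, which for $n=5$ induces all of $H^3$. When $25\nmid n$ we attach it to a Hilbert newform of non-parallel weight. We determine the weight and the exact level of this form, and we express its Hecke eigenvalues as hypergeometric character sums. The last formula is new for the quintic itself.

\medskip\noindent
Mathematics Subject Classification: 11F41; 11F80, 11T24, 14G10, 14J32.

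\noindent
Keywords and Phrases: Consani--Scholten quintic, Chebyshev threefold, Hilbert modular form, hypergeometric sum, vanishing cycles.
\end{abstract}

\section{Introduction}

The third cohomology of a threefold over $\Q$ is expected to be automorphic. For rigid Calabi--Yau threefolds this follows from Serre's conjecture \cite{KW}. The first non-rigid example with irreducible $H^3$ to be settled was the quintic of Consani and Scholten \cite{CS}. Dieulefait, Pacetti and Sch\"utt \cite{DPS} proved that its $H^3$ is induced from the Galois representation of a Hilbert newform over $\Q(\sqrt5)$ of weight $(2,4)$ and level $30$. Cynk, Sch\"utt and van Straten \cite{CSS} treated a double octic of the same kind over $\Q(\sqrt2)$. In both cases the newform is found by computer and matched with the variety by the Faltings--Serre--Livn\'e method.

In this paper we extend the theorem of \cite{DPS} to infinitely many degrees, and we identify the newform in each of them. The set-up is as follows. Define $P_n\in\Z[y,z]$ by
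\[
P_n\Big(\sum t_i,\sum t_i^{-1}\Big)=\sum (t_i^n+t_i^{-n}),\qquad t_1t_2t_3=1,
\]
and consider the threefold
\[
X_n:\quad P_n(x_1,x_2)=P_n(x_3,x_4).
\]
The critical points of $P_n$ are non-degenerate, with critical values among $6,-2,-3$ \cite{Ch}, and its leading form is $y^n+z^n$. Hence the closure of $X_n$ in $\PP^4$ has only nodes. We write $\tilde X_n$ for its blow-up at the nodes, so that $\tilde X_5$ is the Consani--Scholten quintic.

Let $\zeta_n=e^{2\pi i/n}$, let $K_n=\Q(\zeta_n)$, and let $F_n$ be its maximal real subfield. Let $\varepsilon$ be the quadratic character of $K_n/F_n$. For $1\le j<n/2$ prime to $n$, let $\tau_j$ be the real embedding of $F_n$ sending $\zeta_n^j+\zeta_n^{-j}$ to $\zeta_n+\zeta_n^{-1}$. Frobenius elements are geometric. The representation $\sigma_{\ff,\lambda}$ of a Hilbert newform $\ff$ with trivial character and weights in $\{2,4\}$ is normalized so that $\Frob_{\mathfrak q}$ has determinant $N\mathfrak q^3$. We write $a_{\mathfrak q}(\ff)$ for its trace. Our result is:

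\begin{thm}\label{main}
Let $n\ge5$ be prime to $6$. There is a compatible system of two-dimensional representations $\sigma_{n,\lambda}$ of $G_{F_n}$, with traces in $F_n$, such that
\[
\Ind_{F_n}^{\Q}\sigma_{n,\lambda}\subset H^3(\tilde X_{n,\Qb},\Qb_\lambda),
\]
with equality for $n=5$. Suppose that $25\nmid n$. Then there is a Hilbert newform $\ff_n$ over $F_n$, with trivial character, such that $\sigma_{n,\lambda}\cong\sigma_{\ff_n,\lambda}\otimes\nu$. Here $\nu\in\{1,\varepsilon\}$, and $\nu=1$ unless $n$ is a prime power. Moreover:
\begin{enumerate}
\item The weight of $\ff_n$ at $\tau_j$ is $4$ if $j<n/4$, and $2$ otherwise.
\item The level of $\ff_n$ is the product of the prime ideals of $F_n$ dividing $6n$.
\item Let $\mathfrak q\nmid 6n$ be a prime of norm $q\equiv1\pmod{3n}$. Let $\chi$ be the $n$-th power residue symbol at a prime of $K_n$ above $\mathfrak q$, and let $\omega,\phi$ be characters of $\F_q^\times$ of orders $3$ and $2$. Then $a_{\mathfrak q}(\ff_n)=-q-S(\chi)$, where
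\[
S(\chi)=\sum_{x_1x_2=x_3x_4\ne0}\chi\Big(\frac{x_1}{x_2}\Big)\,\omega\Big(\frac{x_3}{x_4}\Big)\,\phi\Big(\prod_{i=1}^4(1-x_i)\Big).
\]
\end{enumerate}
\end{thm}

For example, $\ff_7$ has weight $(4,2,2)$ and $\ff_{11}$ has weight $(4,4,2,2,2)$. Formula \eqref{eq:trW} below gives the eigenvalues for all $q\equiv1\pmod n$.

\begin{remark}
For $n=5$ the form $\ff_5$ is, up to conjugation, the twist of level $6\sqrt5$ that appears in \cite[Lemma 2.1]{DPS}. We use the modularity theorem of \cite{DPS} as one of two base cases and do not reprove it. The closed formulas for the eigenvalues are new in this case too. For $q=11$, formula \eqref{eq:trW} gives $-58\pm2\sqrt5$.
\end{remark}

\begin{remark}
One would like to know that all of $H^3(\tilde X_n)$ is automorphic for every $n$, and we fall short of this. For $n>5$ we say nothing about the rest of $H^3$. For $25\mid n$ we obtain the Hodge--Tate weights and the trace formulas, but only potential modularity, because the lifting theorem that we use requires $p\ge7$. Also, we do not show that the isomorphism with $\sigma_{\ff_n,\lambda}$ comes from an algebraic correspondence.
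\end{remark}

\begin{remark}
The idea of proving modularity by removing one prime at a time from the denominators of hypergeometric parameters is due to Darmon \cite{Da}. The closest earlier work is that of Mocanu, Pacetti and Villagra Torcomian \cite{MPV}. They carry out this plan for fibres of ${}_2F_1$ families, which have parallel weight two, by inserting a good dihedral prime in the sense of \cite{KW} into the parameters. We follow the same strategy. Our representations turn out to be singular fibres of ${}_4F_3$ families, and their weight is not parallel. The lifting theorem comes from Dieulefait's preprint \cite{Di}.
\end{remark}

Here is an outline of the proof. In Section \ref{s:traces} we cut out $\sigma_n$ using the symmetries of $P_n$. Two middle convolutions in the sense of Katz \cite{Ka2}, followed by Clausen's identity, turn its traces into the sum $S(\chi)$. In Section \ref{s:local} we place $\sigma_n$ in a two-parameter family and compute the action of inertia at the bad primes. All these primes divide the orders of the characters involved. We handle them by a single lemma on vanishing cycles, proved in Appendix \ref{app}. Section \ref{s:proof} contains the chain of congruences and the determination of the level.

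\section{Computing the traces of the Galois representation $\sigma_n$}\label{s:traces}

\subsection{Conventions}

Fix a prime $\lambda$ of $\Qb\subset\mathbb C$. Sheaves have coefficients in $\Qb_\lambda$, and cohomology is geometric. A \emph{character} $\alpha$ is a homomorphism $\mu_N\to\Qb^\times$. It defines a Kummer sheaf $\cL_\alpha$. On a finite field $\F_q$ over $\Z[\zeta_N,1/6N]$ it defines the function $x\mapsto\alpha(x^{(q-1)/N})$, with $\alpha(0)=0$. The letters $\phi,\omega$ always denote characters of orders $2,3$. We write $g$ and $J$ for Gauss and Jacobi sums, and $j_*$ for extension across the singular points. Implied constants are independent of $q$.

We use the following facts on hypergeometric sheaves \cite[\S\S8.4, 8.5, 8.17]{Ka1}. Let $\alpha_1,\dots,\alpha_d,\beta_1,\dots,\beta_d$ be characters of $\mu_N$ with $\alpha_i\neq\beta_k$ for all $i,k$. Put
\[
\Hyp(\alpha_\bullet;\beta_\bullet)(z)=\sum_{x_1\cdots x_d=z}\ \prod_i\alpha_i(x_i)\,(\beta_i\bar\alpha_i)(1-x_i),\qquad z\ne0.
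\]
Its Mellin transform $\sum_z\rho(z)\Hyp(z)$ is $\prod_iJ(\rho\alpha_i,\beta_i\bar\alpha_i)$. Up to the sign $(-1)^{d-1}$, it is the trace function of $j_*\cH$ for a lisse sheaf $\cH$ on $\PP^1\setminus\{0,1,\infty\}$ over $\Z[\zeta_N,1/N]$. This sheaf has rank $d$, is geometrically irreducible, and is pure of weight $d-1$. The characters of its local monodromy are the $\alpha_i$ at $0$ and the $\beta_i$ at $\infty$. At $1$ it has a pseudo-reflection with determinant $\prod\beta_i\bar\alpha_i$. Over a finite field, any geometrically irreducible tame sheaf with the same local monodromy is a constant twist of $\cH$.

The next lemma lets us compute character sums up to $O(q)$.

\begin{lemma}\label{compare}
Let $V_i$ be finitely many representations of the Galois group of a number field, each with a finite filtration whose graded pieces are pure. Let $n_i\in\Z$. Suppose that for almost all primes we have $\sum n_i\Tr(\Frob_q|V_i)=O(q)$, as $\F_q$ runs over the extensions of the residue field. Then the virtual representation $\sum n_iV_i$ has no constituent of weight $\ge3$.
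\end{lemma}

\begin{proof}
A sum $\sum_a n_aa^m$ over distinct complex numbers $a$, with non-zero coefficients, is not $o(\max|a|^m)$. So the Frobenius eigenvalues of weight $\ge3$ cancel. Now apply Chebotarev's theorem.
\end{proof}

\subsection{Setup}

Let $n\ge5$ be prime to $6$, and let $\chi$ be a character of order $n$. On the torus $T=\{t_1t_2t_3=1\}$ put $f=3+\sum(t_i+t_i^{-1})$. In the coordinates $t=(a,b/a,1/b)$, $e=a+b$, $m=ab$ we have
\[
t_1/t_3=m,\qquad f=(e+1)(e+m)/m .
\]
The critical values of $f$ are $0,1,9$. Put $U=\PP^1\setminus\{0,1,9,\infty\}$. In the toric surface of the Newton hexagon of $f$, each fibre of $f$ meets each of the six boundary lines transversally in one point. The orders of $m$ at these points are $\pm1,\pm1,\pm2$. Hence $\cL_\chi(m)$ is ramified at all of them. It follows that $Rf_!\cL_\chi(m)$ is concentrated in degree $1$, and that it is lisse and pure of weight $1$ on $U$.

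We have $\A^2=T/S_3$, and $P_n+3$ pulls back to $f(t^n)$. This function is invariant under $T[n]$, under $S_3$, and under $\iota:t\mapsto t^{-1}$. The six characters $\chi(t_i/t_k)$ of $T[n]$ are distinct and form one $S_3$-orbit. Let $e_\chi$ be the product of three commuting projectors: the one onto these six characters, the one onto the $S_3$-invariants, and $(1-\iota)/2$. This idempotent is self-adjoint, has coefficients in $F_n$, and is defined over $F_n$. It cuts out a summand $\cV$ of $R^1(P_n+3)_!\Qb_\lambda$ over $F_n$, which is symplectic on $U$.

Over $K_n$, the sheaf $\cV$ is the part of $R^1f_!\cL_\chi(m)$ on which $a\leftrightarrow b$ acts by $-1$. So its trace function is $-v$, where
\[
v(s)=\sum_{(e+1)(e+m)=sm}\chi(m)\,\phi(e^2-4m).
\]
We have $v(s)=O(\sqrt q)$ for all $s$. Since $e_\chi=e_{\bar\chi}$, the function $v$ is real. We define
\[
\sigma_\chi=H^1\big(\PP^1,j_*(\cV\otimes\cV)|_U\big).
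\]
We write $\sigma_n=\sigma_{n,\lambda}$ for $\sigma_\chi$ when $\chi$ is the inclusion $\mu_n\subset\Qb^\times$. The representation $\sigma_\chi$ of $G_{F_n}$ is pure of weight $3$, and has a perfect alternating pairing with values in $\Qb_\lambda(-3)$.

Let $X^\circ\subset X_n$ be the smooth open subset lying over $U$. Then $\sigma_\chi$ is the weight $3$ part of $(e_\chi\otimes e_\chi)H^3_c(X^\circ)$. Thus the $\sigma_\chi$ form a compatible system with traces in $F_n$, and $\sigma_\chi\subset H^3(\tilde X_n)$. The Galois conjugates of $e_\chi$ are the $e_{\chi^j}$ with $j\in(\Z/n)^\times/\pm1$, and they are pairwise orthogonal. Hence $\Ind_{F_n}^\Q\sigma_\chi\subset H^3(\tilde X_n)$.

Put $\eta=\phi\chi$ and
\[
W_\chi(s)=\sum_r\phi(r)\,\bar\eta\big(4r^2+(s^2-6s-3)r+4s\big).
\]
The aim of this section is to prove the following.

\begin{prop}\label{traces}
The representation $\sigma_\chi$ has dimension $2$, and
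\begin{align}
\Tr\sigma_\chi(\Frob_q)&=-4q-\sum_{s\ne0,1,9}\big(|W_\chi(s)|^2-q\big)&&\text{for } q\equiv1\bmod n,\label{eq:trW}\\
\Tr\sigma_\chi(\Frob_q)&=-q-S(\chi)&&\text{for } q\equiv1\bmod 3n.\label{eq:trS}
\end{align}
The Hodge--Tate weights of $\sigma_n$ at $\tau_j$ are $\{0,3\}$ if $j<n/4$, and $\{1,2\}$ otherwise.
\end{prop}

The trace formulas rest on two identities. We write $\|v\|^2=\sum_s|v(s)|^2$.

\begin{lemma}\label{conv}
For $q\equiv1\bmod n$ we have $\|v\|^2=\|W_\chi\|^2+O(q)$.
\end{lemma}

\begin{lemma}\label{clausen}
For $q\equiv1\bmod 3n$ we have $\|W_\chi\|^2=q^2+S(\chi)+O(q)$.
\end{lemma}

\subsection{Proof of Lemma \ref{conv}}

For a function $u$ on $\F_q$ and a character $\mu\ne1$, put $(u*\mu)(x)=\sum_su(s)\mu(s-x)$. For any constant $c$, orthogonality gives
\begin{equation}\label{eq:parseval}
\|u*\mu+c\|^2=q\|u\|^2-\Big|\sum_s u(s)\Big|^2+q|c|^2 .
\end{equation}

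\emph{First convolution.} Summing over $m$ first gives $\sum_sv(s)=\bar\chi(4)J(\chi,\phi)\sum_e\chi^2(e)=0$. Next,
\[
(v*\chi)(x)=\sum_{e}\sum_{m\neq0}\phi(e^2-4m)\,\chi\big((e+1-x)m+e(e+1)\big).
\]
The missing terms $m=0$ add up to a constant of size $O(\sqrt q)$. The complete sum over $m$ is a Jacobi sum. We obtain $v*\chi=c_1v_1+c_1'$, where $c_1=\bar\chi(4)J(\phi,\chi)$, $c_1'=O(\sqrt q)$, and
\[
v_1(x)=\sum_e\phi(e+1-x)\,\eta\big(e(e^2+(5-x)e+4)\big).
\]
As $|c_1|^2=q$, formula \eqref{eq:parseval} gives $\|v_1\|^2=\|v\|^2+O(q)$.

\emph{Second convolution.} Put
\[
v_2(\xi)=\sum_{ez=\xi}\bar\chi(z)\,\phi(1-z)\,\eta\big((e+2)^2-ze^2\big).
\]
For $\xi\ne0$ this equals $\bar\chi(\xi)v_1(1+\xi)$. The values $v_1(1)$ and $v_2(0)$ are Jacobi sums up to roots of unity. Hence $\|v_2\|^2=\|v\|^2+O(q)$. Moreover
\[
c_1\sum_{\xi\ne0}v_2(\xi)=\sum_x(v*\chi)(x)\,\bar\chi(x-1)=q\,v(1),
\]
so that $\sum_\xi v_2(\xi)=O(q)$.

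Since $\bar\chi^2=\bar\eta^2$, we have
\[
(v_2*\bar\chi^2)(y)=\sum_{z\ne0}\bar\chi(z)\phi(1-z)\sum_e\eta\big((e+2)^2-ze^2\big)\,\bar\eta^2(ze-y).
\]
Substitute $t=1/(ze-y)$. The inner sum becomes $\sum_{t\neq0}\eta(At^2+Bt+C)$, with
\[
A=\frac{(1-z)y^2+4yz+4z^2}{z^2},\qquad C=\frac{1-z}{z^2},\qquad D=B^2-4AC=\frac{16}z .
\]
After summation over $z$, the missing term $t=0$ contributes the constant $J(\bar\chi^3,\chi)$. The complete sum over $t$ is $J(\phi,\eta)\,\phi(D)\,\eta(-D/4)\,\bar\eta(A)$. With $c_2=\eta(-4)J(\phi,\eta)$ we find
\[
(v_2*\bar\chi^2)(y)=c_2\sum_{z\ne0}\phi(1-z)\,\bar\eta\big((1-z)y^2+4yz+4z^2\big)-J(\bar\chi^3,\chi).
\]
The term $z=0$ would be $c_2\bar\chi^2(y)$. We supply it by adding $c_2$ to $v_2(0)$, which does not affect the estimates above. Putting $r=1-z$ turns the complete sum over $z$ into $W_\chi(y+1)$. As $|c_2|^2=q$, the lemma follows from \eqref{eq:parseval}. \qed

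\subsection{Proof of Lemma \ref{clausen}}\label{ss:clausen}

The function $-W_\chi$ is the trace function of a lisse sheaf $\cW$ on $U$, of rank $2$ and pure of weight $1$. The sheaf $\Ad\cW$ of its traceless endomorphisms has trace function $|W_\chi|^2/q-1$. Consider the map of degree four
\[
t(s)=1-\frac{(s^2-6s-3)^2}{64s}=-\frac{(s-1)^3(s-9)}{64s}.
\]
Rescaling $r$ shows that $\Ad\cW=t^*\cB$. Here $\cB$ is the adjoint of the rank two sheaf attached to $\sum_r\phi(r)\bar\eta(r^2+r+k)$, where $k=1/(4-4t)$.

This rank two sheaf corresponds to the Euler integrals $\int r^{-1/2}(r^2+r+k)^{\kappa-1/2}dr$, with $\kappa\in\Q/\Z$ given by $\bar\chi$. They solve the equation of ${}_2F_1(\frac14-\kappa,\frac34-\kappa;1-\kappa;4k)$, whose exponent differences at $t=0,\infty,1$ are $\kappa,\kappa,\frac12$. The projective monodromy group is thus generated by two elements of odd order whose product has order two. Such a group is neither reducible nor dihedral. Hence $\cB$ has the following property for $\mu=\chi$.

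\begin{quote}
$(*_\mu)$ The sheaf is tame and geometrically irreducible. Its local monodromy is $(\mu,1,\bar\mu)$ at $0$ and $\infty$, and $(1,-1,-1)$ at $1$. Frobenius acts trivially on the inertia invariants at $0$.
\end{quote}

The last condition holds because Frobenius preserves the two inertia eigenlines of the rank two sheaf.

Write $t_*\Qb_\lambda=\Qb_\lambda\oplus\mathcal T$. The map $t$ has ramification $(3,1)$ over $0$ and $\infty$, and $(2,2)$ over $1$. Its monodromy group is $A_4$, and both points over $0$ are rational. So $\mathcal T$ satisfies $(*_\omega)$.

A sheaf with property $(*_\mu)$, where $\mu\ne1$ has odd order, has trace function
\begin{equation}\label{eq:clausen}
q^{-1}\phi(1-t)\,h_\mu(t),\qquad h_\mu=\Hyp(\mu,\bar\mu,1;\phi\mu,\phi\bar\mu,\phi).
\end{equation}
This is a form of Clausen's identity (compare \cite{EG}). By rigidity it holds up to a constant twist, so it suffices to compare the Frobenius eigenvalues on the inertia invariants at $0$. For the sheaf of $h_\mu$, these invariants inject into its one-dimensional $H^1_c(\Gm)$. The eigenvalue is therefore $-\sum_th_\mu(t)=J(\mu,\phi)J(\bar\mu,\phi)=q$, as required.

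The sheaf $j_*\cB$ on $\PP^1$ has Euler characteristic $0$, and hence no cohomology. So the sum of its traces over $t\ne0,1$ is $O(1)$. Summing $|W_\chi|^2$ along the fibres of $t$ and using \eqref{eq:clausen}, we get
\[
\|W_\chi\|^2=q^2+q^{-1}\sum_th_\chi(t)h_\omega(t)+O(q).
\]
Put $H_\mu=\Hyp(\mu,\bar\mu;\phi\mu,\phi\bar\mu)$, so that $S(\chi)=\sum_zH_\chi(z)H_\omega(z)$. The Mellin transforms satisfy $\hat h_\mu(\rho)=J(\rho,\phi)\hat H_\mu(\rho)$. For $\rho\ne1,\phi$ we have $J(\rho,\phi)J(\bar\rho,\phi)=q$. Parseval's formula on $\F_q^\times$ now gives $q^{-1}\sum_th_\chi h_\omega=S(\chi)+O(q)$. \qed

\subsection{Proof of Proposition \ref{traces}}

By the Lefschetz formula, $\|v\|^2$ is the trace on a representation of weight $4$, minus $\Tr\sigma_\chi(\Frob_q)$, up to $O(q)$. By Lemmas \ref{compare} and \ref{conv}, the restriction of $\sigma_\chi$ to $K_n$ has the same semisimplification as $H^1(\PP^1,j_*\Ad\cW)(-1)$.

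The sheaf $\Ad\cW=t^*\cB$ has no geometric invariants, since $\cB\not\cong\mathcal T$. At each of the four singular points its local monodromy is $(\mu,1,\bar\mu)$ with $\mu=\chi$ or $\chi^3$, and Frobenius acts trivially on the invariants. So its $H^1$ has dimension $4\cdot2-2\cdot3=2$, and the Lefschetz formula gives \eqref{eq:trW}.

Let $\cH_\mu$ be the sheaf of $H_\mu$. It has a transvection at $1$, and $-H_\mu(1)=\phi(-1)$. Hence the inertia invariants of $\cH_\chi\otimes\cH_\omega$ at $1$ have Frobenius eigenvalues $1$ and $q$. There are no invariants at $0$ or $\infty$. So $H^1(\PP^1,j_*(\cH_\chi\otimes\cH_\omega))$ is pure of weight $3$ with trace $-q-S(\chi)$. Now \eqref{eq:trS} follows from Lemmas \ref{compare}, \ref{conv} and \ref{clausen}.

It remains to find the Hodge numbers. The idempotent $e_{\chi^j}\otimes e_{\chi^j}$ cuts out a real Hodge structure of weight $3$ and rank $2$. So we need only decide whether it contains a holomorphic $3$-form. The holomorphic $3$-forms on $\tilde X_n$ are the forms $G\,\Omega$, where $\Omega$ is the Poincar\'e residue form and $G$ is a polynomial of degree at most $n-5$.

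For $k,l\ge1$, let $\Delta_{k,l}$ be the alternating sum of $t_1^kt_3^{-l}$ over $S_3$. The Schur function $s_{k,l}=\Delta_{k,l}/\Delta_{1,1}$ is $y^{k-1}z^{l-1}$ plus terms of lower degree. Hence the forms
\[
s_{k,l}(x_1,x_2)\,s_{k',l'}(x_3,x_4)\,\Omega,\qquad k+l+k'+l'<n,
\]
are a basis. The Jacobian of $T\to\A^2$ is $\pm\Delta_{1,1}$. So such a form pulls back to $\Delta_{k,l}\Delta_{k',l'}$ times a form invariant under $T[n]^2$.

Let $1\le j<n/2$. The $S_3$-orbit of $(j,j)$ modulo $n$ contains exactly three pairs with $k,l\ge1$ and $k+l<n$, namely $(j,j)$, $(j,n-2j)$ and $(n-2j,j)$. The inequality $k+l+k'+l'<n$ forces both pairs to be $(j,j)$, and then it reads $j<n/4$. The resulting form changes sign under $x_1\leftrightarrow x_2$ and under $x_3\leftrightarrow x_4$, so it lies in the image of our idempotent. \qed

\medskip

Let $\sigma_1$ be the representation of $G_\Q$ attached to the elliptic newform of weight $4$ and level $6$.

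\begin{coro}\label{cong}
Let $p\mid n$ and $\lambda\mid p$, and let $\chi'$ be the prime-to-$p$ part of $\chi$. Then $\sigma_\chi$ and $\sigma_{\chi'}$ have the same semisimplified reduction on $G_{K_n}$.
\end{coro}

\begin{proof}
If $\chi'\ne1$ this is clear from \eqref{eq:trW}. The curve $y^2=r(4r^2+(s^2-6s-3)r+4s)$ is the universal elliptic curve over $Y_1(6)=U$. By Deligne's construction, $\sigma_1$ is the parabolic cohomology of the symmetric square of its $H^1$. So \eqref{eq:trW} holds for the trivial character with $-4$ in place of $-4q$. These agree modulo $p$, because $q\equiv1\bmod n$.
\end{proof}

\section{Computing the local behaviour of $\sigma_n$}\label{s:local}

\subsection{A family with two parameters}

Let $\alpha$ be a character of order prime to $6$, possibly trivial. Let $\cA_\alpha$ be the sheaf of $A_\alpha=\Hyp(\alpha,\bar\alpha;\omega,\bar\omega)$. With $N=3\ord\alpha$, it is an eigenspace in the $H^1$ of a family of curves
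\[
w^N=\Big(\frac{x_1}{x_2}\Big)^{i}\Big(\frac{1-x_1}{1-x_2}\Big)^{k},\qquad x_1x_2=z .
\]
The involution $(x_1,x_2,w)\mapsto(x_2,x_1,1/w)$ exchanges this eigenspace with the conjugate one. Taking invariants in their sum, we see that $\cA_\alpha$ descends to a symplectic sheaf over $F_N$, cut out by an idempotent with coefficients in $F_N$.

Let $\beta$ be a second such character. From now on $N$ is an odd multiple of $3\ord\alpha$ and of $3\ord\beta$. We define a representation of $G_{F_N}$ by
\[
\sigma(\alpha,\beta)=H^1\big(\PP^1,j_*(\cA_\alpha\otimes\cA_\beta\otimes\cL_\phi)\big).
\]

\begin{prop}\label{family}
\begin{enumerate}
\item The $\sigma(\alpha,\beta)$ form a compatible system of dimension $2$ with determinant $\Qb_\lambda(-3)$. Its Hodge--Tate weights at each embedding are $\{0,3\}$ or $\{1,2\}$, and it is unramified outside $2N\lambda$.
\item If $\alpha/\alpha'$ and $\beta/\beta'$ have $p$-power order and $\lambda\mid p$, then $\sigma(\alpha,\beta)$ and $\sigma(\alpha',\beta')$ have the same semisimplified reduction on $G_{K_N}$.
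\item $\sigma(\chi,\chi)$ and $\sigma_\chi$ have the same semisimplification on $G_{K_{3n}}$.
\end{enumerate}
\end{prop}

\begin{proof}
At $0$ and $\infty$ all eigenvalues of local monodromy have even order. At $1$ there are two unipotent Jordan blocks, of sizes $3$ and $1$. So the dimension is $4+4+2-8=2$. The sheaf is orthogonal, so its $H^1$ is symplectic. It is the weight $3$ part of a summand, cut out by a real idempotent, of $H^3_c$ of a smooth threefold. Together with Hodge symmetry this gives (1).

We have $A_\alpha(1)=-1$. So, as for \eqref{eq:trS}, the trace of $\Frob_q$ for $q\equiv1\bmod N$ is $-q-R(\alpha,\beta)$, where
\[
R(\alpha,\beta)=\sum_z\phi(z)A_\alpha(z)A_\beta(z).
\]
This proves (2).

Put $\gamma_\rho(\mu)=g(\rho\mu)g(\rho\bar\mu)$. For all but boundedly many $\rho$ we have $\gamma_\rho(\mu)\gamma_{\bar\rho}(\mu)=q^2$ and
\[
\hat A_\alpha(\rho)=q\,\frac{\gamma_\rho(\alpha)}{\gamma_\rho(\omega)},\qquad
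\hat H_\mu(\rho)=\phi(-1)\,q\,\frac{\gamma_\rho(\mu)}{\gamma_\rho(\phi\mu)} .
\]
Parseval's formula gives
\begin{equation}\label{eq:gauss}
R(\alpha,\beta)=\frac{q^2}{q-1}\sum_\rho\frac{\gamma_\rho(\alpha)\,\gamma_\rho(\phi\omega)}{\gamma_\rho(\omega)\,\gamma_\rho(\phi\beta)}+O(q).
\end{equation}
It gives the same expression, with $\alpha=\beta=\chi$, for $S(\chi)$. So (3) follows from \eqref{eq:trS} and Lemma \ref{compare}.
\end{proof}

\subsection{The prime $2$}

\begin{prop}\label{two}
Let $\lambda\mid p$ with $p\ge5$. Inertia at a prime above $2$ acts on $\sigma(\alpha,\beta)$ unipotently and non-trivially. The same is true on the reduction of some stable lattice. Consequently:
\begin{enumerate}
\item $\sigma(\alpha,\beta)$ is irreducible on every open subgroup;
\item if $p\ge7$ and the reduction is absolutely irreducible, then the image of the Galois group of any abelian extension of $F_N$ contains a conjugate of $\SL_2(\F_p)$.
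\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{vanishing} in residue characteristic $2$, with $\cF=\cA_\alpha\otimes\cA_\beta$ and $\mu=\phi$. The space $\Phi$ is a unipotent Jordan block of size $2$, and $v(c)=2$. This gives the first assertion.

Choose stable lattices in $\cA_\alpha$ and $\cA_\beta$. Their reductions still have non-trivial transvections at $1$, because the eigenvalues at $0$ and at $\infty$ stay distinct modulo $\lambda$. So $j_*$ of the tensor product commutes with reduction, and $\Phi$ is again a block of size $2$. Modulo $\lambda$ there is no cohomology outside degree $1$. Thus Lemma \ref{vanishing} with coefficients $\overline\F_p$ applies to the reduction of a lattice in $\sigma(\alpha,\beta)$.

Suppose that $\sigma(\alpha,\beta)$ is reducible on an open subgroup. Its constituents are then algebraic Hecke characters of weight $3$. So its two Frobenius eigenvalues at a prime above $2$ have the same absolute value. This contradicts the non-trivial unipotent monodromy, and proves (1). Part (2) follows from Dickson's classification, since the image contains an element of order $p$ and $\SL_2(\F_p)$ is perfect.
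\end{proof}

In particular $\sigma_\chi\cong\sigma(\chi,\chi)$ on $G_{K_{3n}}$ for such $\lambda$.

\subsection{The primes dividing $3n$}

\begin{prop}\label{steinberg}
Let $p\mid3n$ and $\lambda\nmid6n$. The inertia group of $K_{3n}$ at a prime above $p$ acts on $\sigma_\chi$ unipotently and non-trivially.
\end{prop}

\begin{proof}
For $\mu=\chi$ or $\omega$, put $B_\mu(u)=\sum_{y\neq0}\phi\big((1-uy)(1-y)\big)H_\mu(uy^2)$. Then
\[
S(\chi)=\sum_u\chi(u)B_\omega(u)=\sum_u\omega(u)B_\chi(u),
\]
and $B_\mu(1)=O(q)$. For $u\ne1$, the value $B_\mu(u)$ is the trace of Frobenius on
\[
(\cG_\mu)_u=H^1_c\big(\Gm,\cL_\phi((1-uy)(1-y))\otimes j_*\cH_\mu(uy^2)\big).
\]
The singular points $y=0,\infty,1,1/u,\pm u^{-1/2}$ are distinct for $u\ne0,1$. So $\cG_\mu$ is lisse on $\PP^1\setminus\{0,1,\infty\}$ over $\Z[\zeta_m,1/2m]$, where $m=\ord\mu$. It has weights $\le2$.

We compute its local monodromy at $u=1$. Put $u=w^2$, $y=t/w$ and $x=w+1/w$. Then $(1-uy)(1-y)=t(t+1/t-x)$. Let $\mathcal P$ be the direct image of $\cL_\phi(t)\otimes j_*\cH_\mu(t^2)$ under $t\mapsto z=t+1/t$. We get
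\[
(\cG_\mu)_{w^2}=H^1_c\big(\A^1,\mathcal P\otimes\cL_\phi(z-x)\big).
\]
The characters of $\mathcal P$ at $\infty$ are $\phi\mu^{\pm2}\neq\phi$. So this is the middle convolution of $\mathcal P$ with $\cL_\phi$, evaluated at $x$.

Write $J_k$ for a unipotent Jordan block of size $k$. At $z=2$ the monodromy of $\mathcal P$ is $J_2\oplus-J_2$. Modulo invariants it is $J_1\oplus-J_2$. Middle convolution with $\cL_\phi$ multiplies this quotient by $-1$ \cite[Corollary 3.3.6]{Ka2}. So the monodromy at $x=2$ is $-J_1\oplus J_3$ plus a trivial summand. The function $x-2$ has a double zero at $w=1$. Hence the monodromy of $\cG_\mu$ at $u=1$ is $J_3$ plus a trivial summand, and $\Phi=J_2$.

Let $p\mid n$, and write $\chi=\chi'\chi_p$ with $\chi_p$ the $p$-part. Apply Lemma \ref{vanishing} to $\cF=\cG_\omega\otimes\cL_{\chi'}$ and the character $\chi_p$. It shows that $H^1_c(\Gm,j_*\cG_\omega\otimes\cL_\chi)$ has dimension $2$, with non-trivial unipotent inertia at $p$. Its trace is $-S(\chi)+O(q)$. By Lemma \ref{compare} and irreducibility it is isomorphic to $\sigma_\chi$ on $G_{K_{3n}}$. For $p=3$ argue in the same way with $\cF=\cG_\chi$ and the character $\omega$.
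\end{proof}

\subsection{An auxiliary prime}

\begin{prop}\label{dihedral}
Let $\ell\nmid 6n$ be a prime with $\ell\equiv-1\bmod3n$, and let $\psi$ be a character of order $\ell$. Let $\lambda\nmid6\ell$. Then the reduction of $\sigma(\chi\psi,\chi)$ is an absolutely irreducible representation of $G_{F_{3n\ell}}$.
\end{prop}

\begin{proof}
Put $\alpha=\chi\psi$. For $\rho^2\ne1$, the duplication formula gives
\[
\gamma_\rho(\alpha)=J(\rho\alpha,\rho\bar\alpha)\,g(\rho^2)=\frac{g(\rho)g(\rho\phi)}{g(\phi)}\sum_{u\ne0,-1}\alpha(u)\,\rho\Big(\frac{4u}{(1+u)^2}\Big).
\]
Let $C=\Hyp(1,\phi,\phi\omega,\phi\bar\omega;\ \omega,\bar\omega,\phi\chi,\phi\bar\chi)$. For all but boundedly many $\rho$,
\[
\hat C(\rho)=q\,g(\phi)J(\omega,\phi\bar\omega)\,\frac{g(\rho)g(\rho\phi)\,\gamma_\rho(\phi\omega)}{\gamma_\rho(\omega)\,\gamma_\rho(\phi\chi)} .
\]
Inserting both formulas in \eqref{eq:gauss}, we find
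\[
R(\alpha,\chi)=\frac{\phi(-1)}{J(\omega,\phi\bar\omega)}\sum_{u\ne0,-1}\alpha(u)\,C\Big(\frac{(1+u)^2}{4u}\Big)+O(q).
\]

Let $\mathcal C$ be the pull-back of the sheaf of $C$ under $u\mapsto(1+u)^2/4u$. The sheaf of $C$ has a reflection of order $2$ at $1$, and the map is ramified there. So $\mathcal C$ is lisse on $\Gm\setminus\{-1\}$ over $\Z[\zeta_{3n},1/6n]$. Its monodromy at $-1$ is the square of the monodromy at $0$. It is therefore semisimple with characters $1,1,\omega,\bar\omega$.

Apply Lemma \ref{vanishing} in residue characteristic $\ell$ to $\cF=\mathcal C\otimes\cL_\chi$ and the character $\psi$, after replacing $u$ by $-u$. Here $v(c)=\ell$. So $H^1_c(\Gm,j_*\mathcal C\otimes\cL_\alpha)$ has dimension $2$, and inertia at $\ell$ acts on it through two inverse characters of order $3$. By Lemma \ref{compare} and irreducibility, this representation is a twist of $\sigma(\alpha,\chi)$ on $G_{K_{3n\ell}}$. Hence the ratio of the two inertia characters of $\sigma(\alpha,\chi)$ at $\ell$ has order $3$. This remains true modulo $\lambda$.

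The prime $\ell$ splits completely in $F_{3n}$, and the primes above it are totally ramified in $F_{3n\ell}$. So a prime $\mathfrak l\mid\ell$ of $F_{3n\ell}$ has residue field $\F_\ell$. Suppose that the reduction were reducible. The ratio of its two characters would be a character of the decomposition group at $\mathfrak l$ whose order on inertia is divisible by $3$. By local class field theory this forces $3\mid\ell-1$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We call a representation \emph{modular} if it is attached to a Hilbert cusp form. We use the following lifting theorem. It is \cite[Theorem 1.2]{Di}, together with its extension to potentially semistable representations in the same paper.

\begin{thm}[Dieulefait]\label{lifting}
Let $F$ be a totally real field and $p\ge7$. Let $\rho:G_F\to\GL_2(\Qb_p)$ be continuous and unramified almost everywhere. Assume that:
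\begin{enumerate}
\item above $p$, it is potentially semistable with distinct Hodge--Tate weights at every embedding;
\item it becomes modular over a finite Galois totally real extension of $F$;
\item $\bar\rho$ is modular, and $\bar\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible with non-dihedral projective image.
\end{enumerate}
Then $\rho$ is modular.
\end{thm}

We also need three facts from \cite{BLGGT}. Consider an irreducible, totally odd compatible system of dimension two with distinct Hodge--Tate weights over a totally real field.
\begin{itemize}
\item It becomes modular over a finite Galois totally real extension \cite[Corollary 5.4.2]{BLGGT}.
\item For a set of primes $\ell$ of density one, its reductions at all $\lambda\mid\ell$ are absolutely irreducible \cite[Proposition 5.3.2]{BLGGT}.
\item If it stays irreducible over a soluble totally real extension, then it is modular over that extension if and only if it is modular over the base \cite[Lemma 2.2.2]{BLGGT}.
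\end{itemize}
By Propositions \ref{family} and \ref{two}, these apply to every $\sigma(\alpha,\beta)$. In particular $\sigma_n$ is potentially modular for all $n\geq5$ prime to $6$.

\begin{lemma}\label{transfer}
Let $p\ge7$, and let $\alpha/\alpha'$ and $\beta/\beta'$ have $p$-power order. Suppose that the reduction of $\sigma(\alpha,\beta)$ at some $\lambda\mid p$ is absolutely irreducible on $G_{F_N}$. Then $\sigma(\alpha,\beta)$ is modular over $F_N$ if and only if $\sigma(\alpha',\beta')$ is.
\end{lemma}

\begin{proof}
By Proposition \ref{two}, the image of $G_{K_N(\zeta_p)}$ in the reduction contains a conjugate of $\SL_2(\F_p)$. By Proposition \ref{family}(2), the two reductions then differ by a character of $\mathrm{Gal}(K_N/F_N)$. Twisting preserves modularity, so Theorem \ref{lifting} applies in both directions.
\end{proof}

\begin{prop}\label{modular}
Let $\chi$ have order $n\ge1$, with $n$ prime to $6$ and $25\nmid n$. Then $\sigma(\chi,\chi)$ is modular over $F_{3n}$.
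\end{prop}

\begin{proof}
We use induction on $n$. For $n=1$ the system is defined over $\Q$, and it is modular by \cite[Theorem 10.1]{KW}. For $n=5$ we have $\Ind\sigma_\chi=H^3(\tilde X_5)$, since both sides have dimension $4$. So $\sigma_\chi$ is modular by \cite[Theorem 1.1]{DPS}. Over $F_{15}$ it is a twist of $\sigma(\chi,\chi)$.

In all other cases $n$ has a prime factor $p\ge7$. Let $\chi'$ be the prime-to-$p$ part of $\chi$. By induction and base change, $\sigma(\chi',\chi')$ is modular over $F_{3n}$. Choose a prime $\ell\equiv-1\bmod3n$ such that the reductions of $\sigma(\chi,\chi)$ and $\sigma(\chi',\chi')$ above $\ell$ are absolutely irreducible on $G_{F_{3n}}$. By Proposition \ref{two} they stay so over $F_{3n\ell}$.

Let $\psi$ have order $\ell$. Over $F_{3n\ell}$ we have the chain of congruences
\[
\sigma(\chi',\chi')\ \overset{\ell}{\equiv}\ \sigma(\chi'\psi,\chi')\ \overset{p}{\equiv}\ \sigma(\chi\psi,\chi)\ \overset{\ell}{\equiv}\ \sigma(\chi,\chi).
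\]
Lemma \ref{transfer} applies to the outer two by the choice of $\ell$. It applies to the middle one by Proposition \ref{dihedral}. So $\sigma(\chi,\chi)$ is modular over $F_{3n\ell}$, and hence over $F_{3n}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The first assertion was proved in Section \ref{s:traces}. Assume that $25\nmid n$. Over $F_{3n}$ the representation $\sigma_\chi$ is a twist of $\sigma(\chi,\chi)$. By Proposition \ref{modular} and quadratic descent it is modular over $F_n$. Its determinant is $\Qb_\lambda(-3)$, so the newform has trivial character. Proposition \ref{traces} gives the weight and the eigenvalues. Neither (1) nor (3) is affected by a twist by $\varepsilon$.

It remains to find the level. By local--global compatibility \cite{Ca,Ta}, we can read off its exponent at a prime from $\sigma_\chi$ for any $\lambda$ of different residue characteristic. The exponent is $1$ if inertia acts unipotently and non-trivially.

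\medskip
$\bullet$ Outside $6n$ the representation is unramified, by Proposition \ref{family}.

\medskip
$\bullet$ The extension $K_{3n}/F_n$ is unramified above $2$. So the exponent there is $1$, by Proposition \ref{two}.

\medskip
$\bullet$ Above $3$, the extension $K_{3n}/F_n$ has ramification index $2$. By Proposition \ref{steinberg}, inertia acts through a non-trivial unipotent representation tensored with a character of order at most $2$. This character is independent of $\lambda$, and it can be read off from the reduction at any $\lambda\mid n$. The field $K_n$ is unramified at $3$. So, by Corollary \ref{cong}, the character is trivial for $\chi$ if it is trivial for $\chi'$. It is trivial for $\sigma_1$, which has level $6$. By induction it is trivial, and the exponent is $1$.

\medskip
$\bullet$ Let $p\mid n$. If $n$ is not a prime power, then $K_{3n}/F_n$ is unramified above $p$, and Proposition \ref{steinberg} gives exponent $1$. If $n$ is a power of $p$, there is a single prime $\mathfrak p$ of $F_n$ above $p$. It is the only finite prime at which $\varepsilon$ ramifies, and $K_{3n}/K_n$ is unramified above it. By Proposition \ref{steinberg}, exactly one of $\sigma_n$ and $\sigma_n\otimes\varepsilon$ has exponent $1$ at $\mathfrak p$. We let $\ff_n$ be the corresponding newform. \qed

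\appendix
\section{Appendix: Vanishing cycles of a Kummer twist}\label{app}

The lemma below is the source of all our local information. It uses the reduction of a Kummer cover to an Artin--Schreier cover on a small disc, as in the work of Coleman and McCallum on Jacobi sums \cite{CM}.

Let $k$ be a finite extension of $\Q_p^{\rm nr}$ containing $\zeta_{p^r}$, where $r\ge1$. Let $\mathcal O$ be its ring of integers and $v$ its normalized valuation. Put $\pi=\zeta_p-1$ and $c=p^r\pi$. Let the coefficient field be $\Qb_\ell$ or $\overline\F_\ell$, with $\ell\ne p$.

\begin{lemma}\label{vanishing}
Let $\cF$ be a lisse sheaf on $\PP^1_{\mathcal O}\setminus\{0,1,\infty\}$. Let $M$ be its local monodromy at $1$, acting on a stalk $\Psi$, and put $\Phi=\Psi/\Psi^M$. Let $\mu$ be a character of order $p^r$. Then $H^i_c(\mathbb G_{m,\bar k},j_*\cF\otimes\cL_\mu)$ vanishes for $i\ne1$. On $H=H^1_c$ the group $G_k$ acts tamely, and a generator of its tame quotient has the same Jordan form as $M^{v(c)}$ on $\Phi$.
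\end{lemma}

\begin{proof}
By Abhyankar's lemma, $\cF$ is tame along the three sections, and its local monodromy factors through the prime-to-$p$ quotient of $\hat\Z(1)$. So $\cF\otimes\cL_\mu$ has no invariants or coinvariants at $0$. This gives the vanishing. The Euler characteristic formula then gives $\dim H=\dim\Phi$.

Let $u$ be the coordinate on $\Gm$. We compute nearby cycles on the model $\PP^1_{\mathcal O}$ with coordinate $x$, where $u=1+cx$. Let $D$ be the affine $x$-line in its special fibre.

The cover defining $\cL_\mu$ is $w^{p^r}=u$. Put $w=1+\pi y$. The polynomial $((1+\pi y)^{p^r}-1)/c$ has coefficients in $\mathcal O$, and it reduces to $y-y^p$. The element $\zeta_p$ acts on the reduction by $y\mapsto y+1$. Since $\mu$ is non-trivial on $\mu_p$, the sheaf $\cL_\mu$ extends to a lisse sheaf along $D$. Its restriction to $D$ is a non-trivial Artin--Schreier sheaf $\mathcal E$.

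All of $D$ maps to the point $u=1$ of the original special fibre. Near that point, $\cF$ is obtained from $\Psi$ by means of the covers that extract roots of $u-1=cx$ of order prime to $p$. Hence the nearby cycles of $j_*\cF$ along $D$ are $j_*\cF_\Psi$, where $\cF_\Psi$ is the tame sheaf on $D\setminus\{0\}$ with monodromy $M$. The group $G_k$ acts on them through its action on the roots of $c$. So a generator of the tame quotient acts as the automorphism $M^{v(c)}$.

Since $D$ is open in the proper special fibre, there are equivariant maps
\[
H^1_c(D,j_*\cF_\Psi\otimes\mathcal E)\longrightarrow H\longrightarrow H^1(D,j_*\cF_\Psi\otimes\mathcal E).
\]
Their composite is an isomorphism, because the sheaf is totally wild at $\infty$.

The functor $\Psi\mapsto H^1_c(D\setminus\{0\},\cF_\Psi\otimes\mathcal E)$ is exact and preserves dimensions. It therefore preserves the Jordan form of $M$. The first group above is the quotient of its value at $\Psi$ by a copy of $\Psi^M$, which by dimension is the full space of $M$-invariants. So that group is isomorphic to $\Phi$ as an $M$-module. It injects into $H$ and has the same dimension, which proves the lemma.
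\end{proof}

\end{document}
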